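\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{df}{Definition}[section]
\newtheorem{lm}[df]{Lemma}
\newtheorem{pr}[df]{Proposition}
\newtheorem{Th}[df]{Theorem}
\newtheorem{co}[df]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\widetilde{M}}
\newcommand{\cc}{\tilde{c}}
\newcommand{\cb}{\bar{c}}
\newcommand{\om}{\omega}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Periodic Aubry sets and smooth critical subsolutions for almost every cohomology class in discrete weak KAM theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We add a potential to a twist cost on a closed manifold of any dimension, for instance to the generating function of a symplectic twist map. We prove that for a generic $C^2$ potential, Lebesgue almost every cohomology class has an Aubry set reduced to one hyperbolic periodic orbit, and a $C^\infty$ critical subsolution which is strict outside of that orbit. The gradient of Mather's $\alpha$ function is then a complete devil's staircase. This is a measure theoretic form of Ma\~n\'e's conjecture, which KAM theory rules out in $C^r$ for large $r$. We also construct one random $C^2$ potential which almost surely has the same effect on any given class, whatever smooth potential it is added to.
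\end{abstract}

\section*{Introduction}

Critical subsolutions which are strict outside of the Aubry set can always be found in the class $C^{1,1}$. This was proved for Tonelli Hamiltonians by Bernard \cite{Be1}, after Fathi and Siconolfi \cite{FS}, and for twist costs by Zavidovique \cite{Za2}, who obtains such a subsolution in every cohomology class. More regularity cannot be expected for every system. Whether a typical system has more is closely tied (see \cite{Be2,FR}) to Ma\~n\'e's conjecture \cite{M1,M2}, according to which the addition of a generic potential reduces the Aubry set to a hyperbolic periodic orbit.

After the works \cite{FR,CFR,Co}, this conjecture was very recently proved in the $C^2$ topology by Du, Su and Thieullen \cite{DST1,DST2}, for Tonelli Lagrangians and for twist maps of $T^*\mathbb{T}^d$. There the class is fixed before the potential is chosen. Using a countable dense set of classes, one gets for a generic potential an open and dense set of classes with a periodic Aubry set. This gives no information on the measure of that set.

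The question of its measure is an old one. In dimension one, it is Aubry's problem of the completeness of the devil's staircase (see \cite{Au}, and \cite{SX} for recent work). In higher dimension, complete staircases are known in some exactly solvable models \cite{KLT}. In ergodic optimization the corresponding problem is the conjecture of Hunt and Ott \cite{HO}, of which Hao, Koval and Li \cite{HKL}, following \cite{BZ}, have just proved a version for subshifts of finite type. In that setting hyperbolicity is given from the start. Here we answer the question for $C^2$ generic potentials, in all dimensions and with no assumption on the dynamics.

We work in the framework of \cite[section 6]{Za2}. Let $M$ be a closed connected Riemannian manifold of dimension $d\ge1$, and let $\MM$ be the cover associated with the kernel of $\pi_1(M)\to H_1(M,\R)$. Let $\cc:\MM\times\MM\to\R$ be super-linear and invariant under the diagonal action of the deck transformations. We assume that $\cc$ is a \emph{regular twist cost} (definition \ref{regular}). Super-linear $C^3$ generating functions of symplectic twist maps are of this kind, and so are the time one actions of smooth time-periodic Tonelli Lagrangians. We identify $H^1(M,\R)$ with the space of harmonic $1$-forms and set
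$$c_\om(x,y)=\min\Big\{\cc(\tilde x,\tilde y)-\int_{\tilde x}^{\tilde y}\om\ :\ \tilde x,\tilde y\text{ lifts of }x,y\Big\}.$$
If $c$ is a cost on $M$ and $V:M\to\R$, then $c+V$ is the cost $c(x,y)+V(x)$.

We say that a continuous cost $c$ on $M$ is \emph{locked} at $z=(z_i)_{i\in\Z/q\Z}$ if the $z_i$ are distinct and there are $u\in C^\infty(M)$ and $\alpha\in\R$ such that
$$c(x,y)+\alpha+u(x)-u(y)$$
is non-negative, vanishes exactly at the pairs $(z_i,z_{i+1})$, and is $C^2$ with a positive definite Hessian near these pairs. In this case $\alpha$ is the critical value, the Aubry set is the periodic orbit $z$, and $u$ is a smooth critical subsolution which is strict outside of it. For the costs we consider, the orbit is moreover hyperbolic (proposition \ref{stable}).

\begin{Th}\label{main}
There is a dense $G_\delta$ subset of $C^2(M)$ such that, for each $V$ in it, the set
$$\{\om\in H^1(M,\R)\ :\ c_\om+V\text{ is locked}\}$$
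is open and has full Lebesgue measure. The same holds with any $\sigma$-finite Borel measure on $H^1(M,\R)$, fixed in advance, in place of the Lebesgue measure.
\end{Th}

\begin{Th}\label{random}
For every $\delta>0$ there is a compactly supported probability measure on $\{V\in C^2(M):\|V\|_{C^2}<\delta\}$ with the following property. For every $\om\in H^1(M,\R)$ and every $U\in C^{2,1}(M)$, the cost $c_\om+U+V$ is locked for almost every $V$.
\end{Th}

With a Dirac mass, theorem \ref{main} gives back, for our costs, the discrete $C^2$ Ma\~n\'e conjecture, which we do not use. With the Lebesgue measure, it is false if $C^2$ is replaced by $C^r$ with $r$ large. Indeed, for $\cc(x,y)=|y-x|^2/2$ on $\R^d$ and $V$ small in $C^r$, the classes of KAM tori fill a set of positive measure \cite{Po}. Our results are limited to discrete time: we do not treat potentials added to a Lagrangian flow. Also, theorem \ref{random} falls short of prevalence in $C^2(M)$, since $U$ is required to be $C^{2,1}$.

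A potential designed to close one orbit only serves a very small set of classes, so we use random potentials instead. The proof has two parts. First, if there is a closed chain whose action is very close to the critical one, then very shallow wells dug along such a chain lock the cost. Digging these wells almost preserves the law of the potential, hence the cost was most probably locked already. Second, if there is no such chain, then minimizers take a long time to come back near their starting point. A somewhat stronger noise, at a single small scale, then pins them and forces nearby minimizers to approach each other exponentially fast. This creates the missing chain.

Several ingredients have a history. Cutting a closed chain in two at a close return comes from \cite{HLMXZ}, and series of bumps with random coefficients are used in \cite{BZ,HKL}. The change of variables in proposition \ref{transport} is the one behind the Alexandrov--Bakelman--Pucci estimate. That random tilts make minima nondegenerate, and minimizers hyperbolic, is the mechanism of \cite{KZ}. There a new potential is drawn at each step, whereas ours is drawn once and visited again and again.

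The plan is the following:
\begin{itemize}
\item section \ref{s1} gathers what we need from discrete weak KAM theory, and section \ref{s2} contains the estimates on regular twist costs,
\item section \ref{s3} checks the hypotheses on the two examples and on the costs $c_\om$,
\item sections \ref{s4} and \ref{s5} carry out the two parts of the argument,
\item in section \ref{s6} we prove theorems \ref{main} and \ref{random}, and in section \ref{s7} we draw the consequences for Mather's $\alpha$ function.
\end{itemize}

\section{Background on critical subsolutions}\label{s1}

Fix $\iota>0$ such that the normal charts of radius $\iota$ distort distances by a factor at most $\sqrt2$. Derivatives and norms are computed in these charts. For $V\in C^2(M)$, let $\Theta_V(r)$ be the supremum, over all these charts, of $\|D^2V(v)-D^2V(v')\|$ for $|v-v'|\le r$. Semi-concave always means with a linear modulus. The letter $C$ denotes constants which may change from line to line.

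Let $c$ be a continuous cost on $M$. Its critical value $\alpha(c)$ is the least $\alpha$ for which some function $u$ verifies $u(y)-u(x)\le c(x,y)+\alpha$ on $M\times M$. For $\alpha=\alpha(c)$ such a function is called a critical subsolution, and we associate to it the \emph{reduced cost}
$$\cb(x,y)=c(x,y)+\alpha(c)+u(x)-u(y)\ge0.$$
The reduced cost of a chain is the sum of those of its steps. A sequence $(x_n)_{n\in\Z}$ is \emph{calibrated} if $\cb(x_n,x_{n+1})=0$ for all $n$. Continuous critical subsolutions exist, and each of them has calibrated sequences \cite{Za1}. The Aubry set is made of the sequences calibrated by all critical subsolutions. It follows from the definition that $c\mapsto\alpha(c)$ is convex, non-increasing and $1$-Lipschitz for the uniform norm.

\begin{df}\rm
A \emph{loop} of length $q\ge1$ is a family $z=(z_i)_{i\in\Z/q\Z}$ of points of $M$. It is \emph{simple} if these points are distinct. Its \emph{excess} is
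$$\sum_i c(z_i,z_{i+1})+q\alpha(c)=\sum_i\cb(z_i,z_{i+1})\ge0 .$$
We denote by $E_q(c)$ the least excess of a loop of length $q$, and by $\varrho_z(x)$ the distance from $x$ to $\{z_0,\dots,z_{q-1}\}$.
\end{df}

We need the $C^{1,1}$ subsolutions of \cite{Za2} with a uniform bound, so we recall their construction.

\begin{pr}\label{c11}
Let $c$ be locally semi-concave and $B>0$. If $\|V\|_{C^2}\le B$, then $c+V$ has a critical subsolution whose $C^{1,1}$ norm is bounded in terms of $c$ and $B$.
\end{pr}

\begin{proof}
Write $c'=c+V+\alpha(c+V)$, take a continuous critical subsolution $u_0$ and set
$$g(x)=\max_y\,[u_0(y)-c'(x,y)],\qquad f(y)=\min_x\,[g(x)+c'(x,y)].$$
Then $g$ is a critical subsolution, hence $g\le f$, and any function between $g$ and $f$ is a critical subsolution. The functions $f$ and $-g$ are uniformly Lipschitz and uniformly semi-concave. After adding a constant to $u_0$, they are uniformly bounded.

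Ilmanen's lemma, in the form given in \cite{Be3}, says that between a bounded $k$-semi-convex function on $\R^d$ and a larger bounded $k$-semi-concave function, there is a function whose differential is Lipschitz with a constant depending only on $k$. We apply it to $\chi g\le\chi f$, for $\chi$ in a finite partition of unity subordinate to charts, and we add the results.
\end{proof}

\section{Regular twist costs and locked loops}\label{s2}

A twist cost on a closed manifold cannot be smooth everywhere. We only ask for smoothness where it matters.

\begin{df}\label{regular}\rm
Let $c$ be a locally semi-concave cost on $M$ or $\MM$. We call $(x,y)$ a \emph{contact pair} if some $C^2$ function lies below $c$ near $(x,y)$ and is equal to $c$ at $(x,y)$. We say that $c$ is a \emph{regular twist cost} if
\begin{enumerate}
\item[(i)] near each contact pair, $c$ is $C^{2,1}$ and $\partial^2c/\partial x\partial y$ is invertible;
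\item[(ii)] the skew Legendre transform $\Lambda(x,y)=\big(x,-\frac{\partial c}{\partial x}(x,y)\big)$ is injective on the set of contact pairs.
\end{enumerate}
\end{df}

The contact pairs then form an open set. If $U\in C^{2,1}(M)$, the cost $c+U$ is again a regular twist cost. In the rest of this section, $c$ is a regular twist cost on $M$.

\begin{lm}\label{unif}
Given $B$, there are $C$ and $r_0\in(0,\iota)$ such that the following holds. If $\|V\|_{C^2}\le B$ and $\cb$ is the reduced cost of $c+V$ for the subsolution $u$ of proposition \ref{c11}, then
\begin{enumerate}
\item[(a)] $\cb(x',y')\le2\cb(x,y)+C\dist(x,x')^2+C\dist(y,y')^2$;
\item[(b)] if $\cb(x,y)\le r_0^2$, then $c$ has $C^{2,1}$ norm at most $C$ on $B(x,r_0)\times B(y,r_0)$;
\item[(c)] if $\cb(x,y)\le r^2$, $\cb(x',y')\le r^2$ and $\dist(x,x')\le r$, then $\dist(y,y')\le Cr$.
\end{enumerate}
\end{lm}

\begin{proof}
The function $\cb$ is uniformly semi-concave. If $p$ is a super-differential at $X\in M\times M$, then $0\le\cb(\exp_Xv)\le\cb(X)+p(v)+C|v|^2$ for all $v$. Hence
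\begin{equation}\label{grad}
|p|^2\le4C\cb(X),
\end{equation}
and (a) follows.

At a zero of $\cb$, the cost $c$ is touched from below by a function of bounded $C^{1,1}$ norm. Such a zero thus belongs to the set $\Gamma$ of the $X$ for which there is a linear form $p$ with $|p|\le C$ and $c(\exp_Xv)\ge c(X)+p(v)-C|v|^2$ for $|v|\le1$. The set $\Gamma$ is compact, independent of $V$, and made of contact pairs. By Ascoli's theorem applied to $u$ and $V$, the set $\{\cb\le r_0^2\}$ lies in any prescribed neighborhood of $\Gamma$ when $r_0$ is small, uniformly in $V$. This gives (b).

In (c) we may assume $r\le r_0$. Both pairs then lie in a fixed compact set of contact pairs, on the image of which $\Lambda^{-1}$ is Lipschitz by (i) and (ii). By \eqref{grad}, their images under $\Lambda$ are within $Cr$ of $d_x(u+V)$ and $d_{x'}(u+V)$ respectively, hence within $Cr$ of each other.
\end{proof}

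Near contact pairs, the Euler--Lagrange equation
$$\frac{\partial c}{\partial y}(x_{n-1},x_n)+\frac{\partial c}{\partial x}(x_n,x_{n+1})+d_{x_n}V=0$$
defines the dynamics of $c+V$ as a local $C^1$ diffeomorphism $(x_{n-1},x_n)\mapsto(x_n,x_{n+1})$.

\begin{pr}\label{stable}
Let $V\in C^2(M)$ and assume that $c+V$ is locked at $z$. Then $z$ is a hyperbolic periodic orbit. Moreover, a continuous cost $c'$ which is close enough to $c+V$, uniformly on $M\times M$ and in the $C^2$ sense on a fixed neighborhood of the pairs $(z_i,z_{i+1})$, is locked at a loop close to $z$.
\end{pr}

\begin{proof}
Let $u$ and $\cb$ be the smooth subsolution and its reduced cost. The pairs $(z_i,z_{i+1})$ are contact pairs. A multiplier $e^{i\phi}$ of modulus one would give a nonzero complex solution of the linearized equation with $\zeta_{n+q}=e^{i\phi}\zeta_n$. Multiply this equation by $\bar\zeta_n$ and sum over a period. We find that the Hermitian forms $D^2\cb(z_n,z_{n+1})$, evaluated at $(\zeta_n,\zeta_{n+1})$, add up to $0$. This contradicts their positivity.

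The loop $z$ is a nondegenerate minimum of the total cost on $M^q$. The total cost for $c'$ has therefore a unique critical point $z'$ close to $z$. Let $-\alpha'$ be the mean of $c'$ along $z'$. Let $u'$ be smooth and $C^2$ close to $u$, with
$$u'(z'_{i+1})-u'(z'_i)=c'(z'_i,z'_{i+1})+\alpha',\qquad d_{z'_i}u'=-\frac{\partial c'}{\partial x}(z'_i,z'_{i+1}).$$
The function $c'(x,y)+\alpha'+u'(x)-u'(y)$ vanishes together with its differential at the pairs $(z_i',z'_{i+1})$. Its Hessian is positive definite on fixed small balls around the pairs $(z_i,z_{i+1})$, and the function is positive outside of these balls.
\end{proof}

The next lemma is a discrete relative of the main result of \cite{Be2}.

\begin{lm}\label{smooth}
Let $V,W\in C^2(M)$ and let $z$ be a simple loop of zero excess for $c+V$. If $W$ vanishes on $z$ and $W/\varrho_z^2$ is bounded below by a positive constant, then $c+V+W$ is locked at $z$.
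\end{lm}

\begin{proof}
For a function $f$, write $c_f(x,y)=(c+V+W)(x,y)+\alpha(c+V)+f(x)-f(y)$. Set
$$s(x,y)=\min_i\max\{\dist(x,z_i),\dist(y,z_{i+1})\}.$$
If $u$ is the $C^{1,1}$ subsolution of $c+V$, then $c_u$ vanishes where $s=0$, and lemma \ref{unif}(c) gives $c_u\ge2\lambda s^2$ for some $\lambda>0$.

Use normal charts at the $z_n$. Let $Q_n$ be half the Hessian of $c+V+W$ at $(z_n,z_{n+1})$, and $Q'_n(v,v')=Q_n(v,v')-\lambda(|v|^2+|v'|^2)$. If $(v_n)_{n\in\Z}$ is finitely supported, we sum the inequality $c_u\ge2\lambda s^2$ along $z_n+tv_n$ and let $t\to0$. We get $\sum_nQ'_n(v_n,v_{n+1})\ge0$. Therefore
$$S_i(v)=\inf\Big\{\sum_{n<i}Q'_n(v_n,v_{n+1})\ :\ (v_n)\text{ finitely supported},\ v_i=v\Big\}$$
is at least $-Q_i'(v,0)$. It is a quadratic form, as a decreasing limit of partial minima of quadratic forms. Moreover $S_{i+q}=S_i$ and $S_{i+1}(v')\le S_i(v)+Q'_i(v,v')$. Near $z_i$, define $u_S(v)=u(z_i)+d_{z_i}u(v)+S_i(v)$. Then $c_{u_S}$ has nondegenerate minima at the pairs $(z_i,z_{i+1})$, and $c_{u_S}\ge\lambda s^2/2$ on $\{s\le s_1\}$ for some small $s_1$. On this set $s=\max\{\varrho_z(x),\varrho_z(y)\}$.

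It remains to glue $u_S$ to $u$. We have $|u_S-u|\le C\varrho_z^2$. Given a small $\varepsilon>0$, take a smooth $\chi:[0,\infty)\to[0,1]$ which is $1$ near $0$, vanishes on $[\varepsilon,\infty)$ and verifies $|t\chi'(t)|\le\varepsilon$. Let $u_1=u+\chi(\varrho_z)(u_S-u)$. For $0<t\le s$ we have $t^2|\chi(t)-\chi(s)|\le\varepsilon t^2\log(s/t)\le\varepsilon s^2$. So on $\{s\le s_1\}$,
$$c_{u_1}\ge(1-\chi(s))c_u+\chi(s)c_{u_S}-2C\varepsilon s^2\ge\lambda s^2/4 .$$
Elsewhere $c_{u_1}\ge2\lambda s_1^2-2C\varepsilon^2>0$. The function $u_1$ is equal to $u_S$ near the $z_i$. We conclude by approximating it uniformly by a smooth function, without changing it on a fixed smaller neighborhood of these points.
\end{proof}

Finally, it is cheap to pass slowly from a calibrated sequence to a nearby one.

\begin{lm}\label{switch}
In the situation of lemma \ref{unif}, let $x$ and $y$ be calibrated sequences with $\delta_n=\dist(x_n,y_n)\le r<r_0$ for $0\le n\le m$. There is a chain of $m$ steps from $x_0$ to $y_m$ whose reduced cost is at most
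$$C\big(m^{-2}+r+\Theta_V(r)\big)\sum_{n=0}^m\delta_n^2 ,$$
where $C$ depends only on $c$ and $B$.
\end{lm}

\begin{proof}
Write $y_n=x_n+v_n$ in the normal chart at $x_n$ and set $t_n=n/m$. Let $A$ be the total cost, for $c+V$, of chains of $m$ steps, and let $H$ be its Hessian at $x$. The chains $x+tv$ and $x+(1-t)v$ go from $x_0$ to $y_m$ and from $y_0$ to $x_m$. Their reduced costs are non-negative, and their sum is
$$A(x+tv)+A(x+(1-t)v)-A(x)-A(y).$$
Up to an error $C(r+\Theta_V(r))\sum\delta_n^2$, this is $-H(tv,(1-t)v)$. Up to the same error, $H(v,t(1-t)v)$ is equal to $(d_yA-d_xA)(t(1-t)v)$. The latter vanishes, because $x$ and $y$ minimize $A$ with fixed endpoints. To conclude, we expand term by term:
$$H(tv,(1-t)v)-H(v,t(1-t)v)=\sum_{n<m}(t_{n+1}-t_n)^2\,\frac{\partial^2c}{\partial x\partial y}(x_n,x_{n+1})(v_n,v_{n+1}).\qedhere$$
\end{proof}

\section{Examples: twist maps and Tonelli Lagrangians}\label{s3}

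Let $\cc$ be a $C^3$ generating function of a symplectic twist map of $T^*\mathbb{T}^d$. By definition, $y\mapsto\partial\cc/\partial x(x,y)$ is a diffeomorphism of $\R^d$, so $\cc$ is a regular twist cost. Adding $V$ amounts to composing the map with the kick $(x,p)\mapsto(x,p+d_xV)$. The case $\cc(x,y)=|y-x|^2/2$ is that of Frenkel--Kontorova chains with $d$ components.

\begin{pr}
Let $L$ be a smooth time-periodic Tonelli Lagrangian on $M$ with a complete flow. Its time one action $\cc$ on $\MM$ is a regular twist cost.
\end{pr}

\begin{proof}
By \cite[section 3]{Za2}, the cost $\cc$ is super-linear and locally semi-concave, and it verifies (ii). It is differentiable at a contact pair. So, by the same reference, this pair is joined by a unique minimizer $\gamma$, and the minimizers joining nearby pairs are close to $\gamma$.

If $\varphi$ is the $C^2$ function lying below $\cc$, then $\gamma$ locally minimizes $\int_0^1L-\varphi(\gamma(0),\gamma(1))$ with free endpoints. A Jacobi field vanishing at both ends annihilates the second variation, which is non-negative, so it lies in its kernel. The natural boundary condition then forces its derivative to vanish at the ends, and the field is zero. Thus the endpoints of $\gamma$ are not conjugate, and (i) follows from the inverse function theorem.
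\end{proof}

\begin{pr}\label{open}
Let $\cc$ be as in the introduction. Each $c_\om$ is a regular twist cost on $M$. The set of the $(\om,V)\in H^1(M,\R)\times C^2(M)$ for which $c_\om+V$ is locked is open.
\end{pr}

\begin{proof}
By super-linearity, locally in $(\om,x,y)$, the cost $c_\om$ is the minimum of finitely many branches $\cc(\tilde x,\tilde y)-\int_{\tilde x}^{\tilde y}\om$, with the lift of $x$ fixed. Hence it is locally semi-concave, and continuous in $\om$ for the uniform norm.

Above a contact pair of $c_\om$, all the branches which realize the minimum have a contact pair, with the same derivative in $x$. By (ii) there is only one of them. So near this pair, and for all $\om'$ close to $\om$, the cost $c_{\om'}$ is given by one and the same branch. Properties (i) and (ii) for $c_\om$ follow, and proposition \ref{stable} gives the openness.
\end{proof}

\section{A random potential, and loops of small excess}\label{s4}

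In this section $c$ is a regular twist cost on $M$.

Fix $j_0\ge1$ with $10\cdot2^{-j_0}\le\iota$. For $j\ge j_0$, let $P_j$ be a maximal $2^{-j}$-separated subset of $M$; we regard the $P_j$ as disjoint sets of indices. Choose a Borel partition $(\Pi_p)_{p\in P_j}$ of $M$ with $\Pi_p\subset\overline B(p,2^{-j})$. For $p\in P_j$, let $w_p=2^j\exp_p^{-1}$ be the rescaled normal chart, with values in $\R^d$. Fix a smooth $\chi:\R^d\to[0,1]$, equal to $1$ on $B(0,3)$ and supported in $B(0,4)$. We define the bumps
$$\psi_{p,0}=\chi(w_p),\qquad\psi_{p,k}=\chi(w_p)w_p^k\ \ (1\le k\le d),\qquad\psi_{p,d+1}=\chi(w_p)|w_p|^2 .$$
Those of level $j$ are at most $C2^{dj}$ in number, their supports have bounded overlap, and their $C^l$ norms are at most $C2^{lj}$ for $l\le3$.

Let the $\xi_{p,k}$ be independent random variables of density $\frac12e^{-|t|}$. For a parameter $\sigma\in(0,1]$, set
$$V_\xi=\sum_{j\ge j_0}a_j\sum_{p\in P_j}\sum_{k=0}^{d+1}\xi_{p,k}\psi_{p,k},\qquad a_j=\sigma\,4^{-j}\,2^{-\sqrt j}.$$
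By the Borel--Cantelli lemma, the coefficients of level $j$ are almost surely $O(j)$. Since $\sum_ii\,2^{-\sqrt i}\min(1,2^{i-j})\le Cj^22^{-\sqrt j}$, there is an almost surely finite random variable $B(\xi)$, which does not depend on $\sigma$, such that
\begin{equation}\label{modulus}
\|V_\xi\|_{C^2}\le\sigma B(\xi),\qquad\Theta_{V_\xi}(2^{-j})\le B(\xi)\,j^22^{-\sqrt j}\quad(j\ge j_0).
\end{equation}

We now attach wells to each simple loop $z$ of length $q$, given $\kappa\in(0,1]$. Let $j$ be the least integer $\ge j_0$ such that distinct points of $z$ are more than $10\cdot2^{-j}$ apart. Let $p_i\in P_j$ be such that $z_i\in\Pi_{p_i}$, and put $w_i=w_{p_i}(z_i)$, so that $|w_i|\le1$. The sequence $(p_i)$, up to cyclic shift, is called the \emph{type} of $z$. The balls $B(p_i,4\cdot2^{-j})$ are disjoint. Set
$$\theta=\frac{\kappa}{(2d+26)q},\qquad W_z=a_j\theta\Big(25-\sum_i\chi(w_{p_i})\big(25-|w_{p_i}-w_i|^2\big)\Big).$$
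With $\eta=\sigma2^{-\sqrt j}\theta\le1$, we have
\begin{equation}\label{well}
W_z\ge\frac\eta2\min(\varrho_z,2^{-j})^2\ \text{ on }M,\qquad W_z(z_i+v)=\eta|v|^2\ \text{ for }|v|\le2\cdot2^{-j},
\end{equation}
the second formula being written in the normal chart at $p_i$.

\begin{df}\rm
We say that $c+V$ is \emph{$\kappa$-lockable} if there is a simple loop $z$, of least excess for $c+V$ among the loops of its length, such that $c+V+W_z$ is locked at $z$.
\end{df}

A locked cost is $\kappa$-lockable. For the random potential, the converse is almost true.

\begin{pr}\label{transport}
If $c+V_\xi$ is $\kappa$-lockable for all $\xi$ in a Borel set $G$, then
$$\PP(G)\le e^\kappa\,\PP(c+V_\xi\text{ is locked}).$$
\end{pr}

\begin{proof}
Fix a type $(p_i)$, of length $q$ and level $j$. Write $\xi=(b,g,h,\xi^\circ)$, where $b\in\R^q$, $g\in(\R^d)^q$ and $h\in\R^q$ are the coefficients of the bumps $\psi_{p_i,k}$ for $k=0$, for $1\le k\le d$ and for $k=d+1$. Consider the loops whose $i$-th point has coordinate $w_i$ in the chart $w_{p_i}$, with $|w_i|\le2$. Their total cost for $c+V_\xi$ has the form
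$$a_j\Big(F(w)+g\cdot w+\sum_ib_i\Big),$$
where $F$ depends only on $(h,\xi^\circ)$. The function $\phi(g)=\min_w(F(w)+g\cdot w)$ is concave. For almost every $g$ it is differentiable, and $w(g)=\nabla\phi(g)$ is then the only minimizer. On the Borel set where this holds and where all $|w_i(g)|\le1$, define
$$\Phi(b,g,h,\xi^\circ)=\Big(\big(b_i+\theta(|w_i(g)|^2-25)\big)_i,\ g-2\theta w(g),\ (h_i+\theta)_i,\ \xi^\circ\Big).$$

By concavity of $\phi$, the map $g\mapsto g-2\theta w(g)$ does not decrease distances. The preimage of a set under this map has therefore no larger Lebesgue measure than the set itself. Moreover $\Phi$ moves $(b,g,h)$ by at most $\kappa$ in the $\ell^1$ norm, so the density of these variables changes by a factor at most $e^\kappa$. Integrating successively in $b$, $g$, $h$ and $\xi^\circ$, we obtain $\PP(\Phi^{-1}A)\le e^\kappa\PP(A)$ for every Borel set $A$.

Take for $A$ the event that $c+V_\xi$ is locked at a loop of the given type; it is Borel by proposition \ref{stable}. Suppose that $c+V_\xi$ is $\kappa$-lockable thanks to a loop $z$ of this type. Outside of a null set, $z$ has coordinates $w(g)$. Then $V_{\Phi(\xi)}$ and $V_\xi+W_z$ differ by a constant, so that $\xi\in\Phi^{-1}A$. A locked cost determines its loop, hence the events $A$ associated with the countably many types are disjoint. The result follows by summing over the types.
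\end{proof}

\begin{pr}\label{criterion}
Given $c$, $B$, $\sigma$ and $\kappa$, there is a $T_0$ with the following property. Let $T\ge T_0$, and let $V$ verify $\|V\|_{C^2}\le B$ and $\Theta_V(2^{-i})\le Bi^22^{-\sqrt i}$ for all integers $i\ge T^3$. If
\begin{equation}\label{small}
E_q(c+V)\le4^{-(T+\log_2q)^4}
\end{equation}
for some $q\ge1$, then $c+V$ is $\kappa$-lockable.
\end{pr}

\begin{proof}
Constants depend only on $c,B,\sigma,\kappa$, and $u$, $\cb$ are those of lemma \ref{unif}. Take the least $q$ verifying \eqref{small}, and a loop $z$ of length $q$ and least excess. Put $t=T+\log_2q$ and $E=4^{-t^4}$.

\emph{Step 1: the size of the wells.} Two distinct indices $i,k\in\Z/q\Z$ cut $z$ into two arcs, one of which has at most $q/2$ steps. By lemma \ref{unif}(a), closing this arc gives a loop of excess at most $2E+C\dist(z_i,z_k)^2$. By the choice of $q$, this excess is larger than $4^{-(t-1)^4}$. Hence $z$ is simple, and the level of $W=W_z$ verifies $j\le(t-1)^4+C$. As $q\le2^t$, we get
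$$\eta\ge2^{-t^2+t}/C .$$
Set $\rho=\sqrt{8E/\eta}$ and $r=C_1\sqrt E/\eta\ge\rho$, where the constant $C_1\ge4$ is chosen in step 2. For $T$ large we have $2r\le2^{-t^4+t^2}$, so that $\Theta_V(2r)\le Ct^82^{-t^2}$. Consequently
\begin{equation}\label{scales}
2^jr\quad\text{and}\quad\frac{r+\Theta_V(2r)}{\eta}\quad\text{are as small as we wish if $T_0$ is large.}
\end{equation}

\emph{Step 2: minimizers follow $z$.} Let $c'=c+V+W/2$. Take a continuous critical subsolution $u'$ of $c'$ and a sequence $x$ calibrated by it. The number $e=\alpha(c+V)-\alpha(c')$ lies in $[0,E]$, because $W\ge0$ and $z$ has non-negative excess for $c'$. The function $f=u'-u$ verifies
\begin{equation}\label{f}
f(y')-f(y)\le\cb(y,y')+W(y)/2-e,
\end{equation}
with equality along $x$.

Two points of $\{\varrho_z\le\rho\}$ can be joined by a chain of at least $2$ and at most $q+1$ steps whose intermediate points follow $z$. By \eqref{f}, \eqref{well} and lemma \ref{unif}(a), the oscillation of $f$ on this set is thus at most $4E+C\rho^2\le C\rho^2$. Outside of this set $W\ge4E$, hence $W/2-e\ge W/4\ge E$. Since $f$ is bounded, $x$ visits $\{\varrho_z\le\rho\}$ at arbitrarily large positive and negative times. Summing the equalities \eqref{f} between two consecutive visits, we obtain
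$$\cb(x_n,x_{n+1})\le C\rho^2\quad\text{and}\quad W(x_n)\le C\rho^2\qquad\text{for all }n.$$
If $C_1$ is large enough, \eqref{well} and \eqref{scales} give $\cb(x_n,x_{n+1})\le r^2$ and $\varrho_z(x_n)\le r$. If $x_n$ is within $r$ of $z_i$, then $x_{n+1}$ is within $Cr$ of $z_{i+1}$ by lemma \ref{unif}(c), so $z_{i+1}$ is the point of $z$ closest to it. After a shift of the indices, $\dist(x_n,z_n)\le r$ for all $n\ge0$.

\emph{Step 3: convexity along $z$.} We use the normal charts at the $p_n$. Let $Q_n$ be half the Hessian of $c+V$ at $(z_n,z_{n+1})$. For a sequence $v$ with $|v_n|\le2r$, set
$$A_N(v)=\sum_{n=0}^{N-1}\big[(c+V)(z_n+v_n,z_{n+1}+v_{n+1})-(c+V)(z_n,z_{n+1})\big].$$
Below, $O(1)$ stands for quantities which are bounded as $N\to\infty$, and sums are over $0\le n<N$ unless otherwise stated. Since $\cb\ge0$, we have $A_N(v)\ge-NE/q-O(1)$. Since $z$ is minimal among the loops of its length, it verifies the Euler--Lagrange equation, and the first order terms of $A_N$ telescope. By \eqref{scales} and lemma \ref{unif}(b),
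\begin{equation}\label{taylor}
\Big|A_N(v)-\sum Q_n(v_n,v_{n+1})\Big|\le\frac\eta8\sum|v_n|^2+O(1).
\end{equation}

Let $\zeta$ be a complex sequence with $\zeta_{n+q}=e^{i\phi}\zeta_n$ and $\sum_{0\le n<q}|\zeta_n|^2=r^2$. We apply these two estimates to its real and imaginary parts, and let $N\to\infty$. Extending $Q_n$ as a Hermitian form, we find
$$\sum_{0\le n<q}Q_n(\zeta_n,\zeta_{n+1})\ge-2E-\frac\eta8r^2\ge-\frac\eta4\sum_{0\le n<q}|\zeta_n|^2 .$$
By homogeneity, the inequality between the extreme terms holds without the normalization. For a finitely supported $v$, we apply it to $\zeta_n=\sum_{l\in\Z}v_{n+lq}e^{-il\phi}$ and integrate in $\phi$. This gives $\sum_{n\in\Z}Q_n(v_n,v_{n+1})\ge-\frac\eta4\sum_{n\in\Z}|v_n|^2$.

Now write $x_n=z_n+v_n$ and use the last inequality for the truncations of $v$. With \eqref{well} and \eqref{taylor}, we get
$$\sum\big[c'(x_n,x_{n+1})-c'(z_n,z_{n+1})\big]\ge\Big(\frac12-\frac14-\frac18\Big)\eta\sum|v_n|^2-O(1).$$
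The mean of $c'$ along $z$ is therefore at most its mean along $x$, which is $-\alpha(c')$. So $z$ has zero excess for $c'$. By lemma \ref{smooth}, the cost $c'+W/2=c+V+W_z$ is locked at $z$.
\end{proof}

\begin{co}\label{dichotomy}
For almost every $\xi$, either $c+V_\xi$ is locked, or there is a $T\in\mathbb N$ such that
\begin{equation}\label{large}
E_q(c+V_\xi)>4^{-(T+\log_2q)^4}\quad\text{for all }q\ge1 .
\end{equation}
\end{co}

\begin{proof}
Let $G$ be the Borel set of the $\xi$ with $B(\xi)<\infty$ for which $c+V_\xi$ is locked, or \eqref{large} fails for every $T$. By proposition \ref{criterion}, on $G$ the cost is $\kappa$-lockable for every $\kappa$. Letting $\kappa\to0$ in proposition \ref{transport}, we get $\PP(G)\le\PP(c+V_\xi\text{ is locked})$.
\end{proof}

\section{Creation of loops of small excess}\label{s5}

We now deal with the second case of corollary \ref{dichotomy}. Let $\xi'$ be an independent copy of $\xi$. For a large integer $J$, set
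$$\gamma=2^{-J},\qquad a=J^{-2}\gamma^2,\qquad R_J=a\sum_{p\in P_J}\sum_{k=1}^d\xi'_{p,k}\psi_{p,k}.$$
With probability tending to $1$ as $J\to\infty$, all these coefficients are at most $(d+1)J$ in absolute value, and then
\begin{equation}\label{spike}
\|R_J\|_{C^0}\le\gamma^2,\qquad\|R_J\|_{C^2}\le C/J,\qquad\Theta_{R_J}(r)\le2^Jr .
\end{equation}

\begin{pr}\label{pinning}
Let $c$ be a regular twist cost on $M$. Fix $\xi$ such that $B(\xi)<\infty$ and \eqref{large} holds for some $T$. With a probability (in $\xi'$) tending to $1$ as $J\to\infty$, there is a $q\le2^{5dJ}$ such that $E_q(c+V_\xi+R_J)\le2^{-J^5}$.
\end{pr}

The rest of the section is devoted to the proof. Constants may depend on $c$ and $\xi$, but not on $J$ or $\xi'$, and $J$ is large. For each $\xi'$ verifying \eqref{spike}, let $\cb$ be the reduced cost of $c+V_\xi+R_J$ given by lemma \ref{unif}. Let $X\subset M^\Z$ be the compact set of its calibrated sequences, and let $\mu$ be a probability measure on $X$ which is invariant under the shift $\Sh$. These choices need not be measurable in $\xi'$.

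\begin{lm}\label{girth}
If a chain of $l$ steps, with $1\le l\le J^{16}$, has reduced cost at most $\gamma^2$, then its endpoints are more than $8\gamma$ apart.
\end{lm}

\begin{proof}
Otherwise, closing it gives a loop of excess at most $C\gamma^2$. Removing $R_J$ changes this excess by at most $2l\gamma^2$, so $E_l(c+V_\xi)\le CJ^{16}4^{-J}$. This contradicts \eqref{large}, since $(T+16\log_2J)^4=o(J)$.
\end{proof}

Set $L=J^{15}$ and $r_*=2^{-J^5}$. A \emph{variation} of $x\in X$ is a sequence $y$ such that $y_n=x_n$ for $|n|\ge2L$. Its reduced cost is $\Delta(y)=\sum_n\cb(y_n,y_{n+1})$. The following upper semi-continuous function measures how easily $x_0$ can be moved:
$$K(x)=\max\Big\{\frac{\dist(x_0,y_0)^2}{\Delta(y)}\ :\ y\text{ variation of }x,\ r_*\le\dist(x_0,y_0)\le\gamma\Big\}\in(0,\infty].$$

\begin{lm}\label{wegner}
Outside of a set of $\xi'$ whose probability tends to $0$, we have
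$$\int\min(K,J^{24})\,d\mu\le J^8 .$$
\end{lm}

\begin{proof}
Let $t\ge J^3$. For $p\in P_J$, $1\le k\le d$ and $s\in\{2^{-i}:0\le i\le J^5\}$, let $X_{p,k,s}$ be the Borel set of the $x\in X$ with $x_0\in\Pi_p$ which have a variation $y$ such that
$$\dist(x_0,y_0)\le\gamma,\qquad\Delta(y)\le\frac{s^2\gamma^2}t,\qquad|\psi_{p,k}(y_0)-\psi_{p,k}(x_0)|\ge\frac s{3d}.$$
These sets cover $\{K\ge t\}$. Indeed, the $\psi_{p,k}$ are the coordinates of $w_p$ on $B(p,3\gamma)$, so it suffices to choose $s$ with $s\gamma/2<\dist(x_0,y_0)\le s\gamma$.

Fix $p,k,s$, and write $\psi=\psi_{p,k}$ and $\tau=6ds\gamma^2/t$. Let $\alpha$ and $\alpha_\pm$ be the critical values of $c+V_\xi+R_J$ and $c+V_\xi+R_J\pm\tau\psi$. Let $\cb_\pm$ be continuous reduced costs for the last two. Take $x\in X_{p,k,s}$ and $y$ as above. By lemma \ref{girth}, neither $x_n$ nor $y_n$ is in the support of $\psi$ for $0<|n|\le2L$. Hence
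$$\sum_{n=-2L}^{2L-1}\big[\cb_\pm(x_n,x_{n+1})-\cb_\pm(y_n,y_{n+1})\big]=-\Delta(y)\pm\tau\big(\psi(x_0)-\psi(y_0)\big).$$
For one of the signs, the right hand side is at least $s^2\gamma^2/t$. As $\cb_\pm\ge0$, it follows that
$$\sum_{n=-2L}^{2L-1}(\cb_++\cb_-)(x_n,x_{n+1})\ge\frac{s^2\gamma^2}t .$$
By lemma \ref{girth} again, the sets $\Sh^nX_{p,k,s}$ for $-2L\le n<2L$ are disjoint. Integrating over $X_{p,k,s}$ and using the invariance of $\mu$, we obtain
$$\frac{s^2\gamma^2}t\,\mu(X_{p,k,s})\le\int(\cb_++\cb_-)(x_0,x_1)\,d\mu=\alpha_++\alpha_--2\alpha .$$
Thus $\mu(K\ge t)\le Y_t$, where
$$Y_t=\sum_{p,k,s}\frac t{s^2\gamma^2}\,(\alpha_++\alpha_--2\alpha)$$
is a non-negative continuous function, defined for all $\xi'$.

Let us estimate $\EE Y_t$. The critical value $\alpha$ is a convex Lipschitz function of the coefficients of $R_J$. The values $\alpha_\pm$ are obtained by moving $\xi'_{p,k}$ by $\pm h$, where $h=\tau/a=6dsJ^2/t\le1$. A translation by $v$ multiplies the density of $\xi'_{p,k}$ by a factor between $e^{-|v|}$ and $e^{|v|}$. Writing the second difference as an integral of first derivatives, we get
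$$\EE(\alpha_++\alpha_--2\alpha)\le\int_0^h(e^v-e^{-v})\,dv\ \EE\Big|\frac{\partial\alpha}{\partial\xi'_{p,k}}\Big|\le2h^2\,\EE\Big|\frac{\partial\alpha}{\partial\xi'_{p,k}}\Big| .$$
The critical value is $1$-Lipschitz for the uniform norm and the supports of the bumps have bounded overlap. So $\sum_{p,k}|\partial\alpha/\partial\xi'_{p,k}|\le Ca$ almost everywhere. Therefore
$$\EE Y_t\le C\sum_s\frac t{s^2\gamma^2}\cdot\frac{s^2J^4}{t^2}\cdot\frac{\gamma^2}{J^2}\le\frac{CJ^7}t .$$
Finally, $\int\min(K,J^{24})\,d\mu\le J^3+\sum_ttY_t$, where $t$ ranges over the numbers $2^iJ^3\le J^{24}$ with $i\ge0$. The right hand side has expectation at most $CJ^7\log J$, and we conclude by Markov's inequality.
\end{proof}

\begin{proof}[Proof of proposition \ref{pinning}]
Assume that \eqref{spike} and the inequality of lemma \ref{wegner} hold, and write $K_n=K(\Sh^nx)$. On a set of $x$ of measure at least $1/2$, the sum of the $\min(K_n,J^{24})$ over $|n|<L$ is at most $4J^{23}$. The truncation is then inactive, so that
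\begin{equation}\label{good}
\sum_{|n|<L}K_n\le4J^{23}.
\end{equation}
Partition $M$ into at most $C\gamma^{-2d}$ Borel sets of diameter at most $\gamma^2$. Among the sequences verifying \eqref{good}, those for which $x_{-L}$ and $x_L$ lie in two well chosen pieces have measure at least $\gamma^{4d}/C$. By Poincar\'e recurrence, there are an $x$ verifying \eqref{good} and $1\le q\le2^{5dJ}$ such that, with $y=\Sh^qx$ and $\delta_n=\dist(x_n,y_n)$,
$$\delta_{-L}\le\gamma^2,\qquad\delta_L\le\gamma^2 .$$
We will show that $\delta_0$ is much smaller. Let $y'$ be any sequence which is equal to $x$ at the times of absolute value at least $L$. For $|n|<L$, the definition of $K_n$ gives
\begin{equation}\label{key}
y'_n=y_n\ \text{ and }\ \delta_n\le\gamma\quad\Longrightarrow\quad\delta_n^2\le K_n\Delta(y')+r_*^2 .
\end{equation}

First let $y^0$ be equal to $y$ for $|n|<L$ and to $x$ otherwise. By lemma \ref{unif}(a), $e_0=\Delta(y^0)\le C\gamma^4$. If $|n|<L$ and $\delta_{n-1}\le\gamma^{3/2}$, then $\delta_n\le\gamma$ by lemma \ref{unif}(c), and \eqref{key} improves this to $\delta_n^2\le CJ^{23}\gamma^4+r_*^2\le\gamma^3$. By induction, $\delta_n\le\gamma^{3/2}$ for all $|n|\le L$.

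Let $m=J^9$. Each of the intervals $(-L,0)$ and $(0,L)$ contains at least $J^6/2$ disjoint blocks of $m+1$ consecutive integers. By \eqref{good}, the sum of the $K_n$ exceeds $16J^{17}$ on at most $J^6/4$ of them. Among the others, choose $J^5$ blocks $I^-_1,I^-_2,\dots$ in $(-L,0)$ and $J^5$ blocks $I^+_1,I^+_2,\dots$ in $(0,L)$, numbered so that they get closer and closer to $0$.

Let $y^k$ be the sequence which follows $x$, passes to $y$ during $I_k^-$, follows $y$, and returns to $x$ during $I^+_k$. Both transitions are those of lemma \ref{switch}, with $r=\gamma^{3/2}$. By \eqref{modulus} and \eqref{spike}, we have $r+\Theta_{V_\xi+R_J}(r)\le m^{-2}$. Moreover $y^{k-1}$ is equal to $y$ on $I_k^\pm$, so \eqref{key} applies there. Hence $e_k=\Delta(y^k)$ verifies
$$e_k\le\frac C{m^2}\sum_{n\in I_k^-\cup I_k^+}\delta_n^2\le\frac C{J^{18}}\big(32J^{17}e_{k-1}+4J^9r_*^2\big)\le\frac{e_{k-1}+r_*^2}4 .$$
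After $J^5$ steps we have $e_{J^5}\le4^{-J^5}+r_*^2=2r_*^2$. A last use of \eqref{key} gives $\delta_0^2\le9J^{23}r_*^2$. As $\delta_0=\dist(x_0,x_q)$, the loop $(x_0,\dots,x_{q-1})$ has excess at most $C\delta_0^2\le2^{-J^5}$.
\end{proof}

\section{Locking in almost every cohomology class}\label{s6}

\begin{Th}\label{limit}
For every regular twist cost $c$ on $M$ and every $\sigma\in(0,1]$,
$$\lim_{J\to\infty}\PP(c+V_\xi+R_J\text{ is locked})=1 .$$
\end{Th}

\begin{proof}
Fix $\kappa\in(0,1]$ and $B\ge1$. Let $G_J$ be the Borel set of the $(\xi,\xi')$ for which $c+V_\xi+R_J$ is locked, or for which $V_\xi+R_J$ verifies the hypotheses of proposition \ref{criterion} with $T=J$ and with $2B$ in place of $B$.

We claim that for almost every $\xi$ with $B(\xi)\le B$, the probability in $\xi'$ of $G_J$ tends to $1$. If $c+V_\xi$ is locked, this follows from \eqref{spike} and proposition \ref{stable}. If not, by corollary \ref{dichotomy} we may apply proposition \ref{pinning}. The integer $q$ it provides verifies \eqref{small} with $T=J$, because $2(J+5dJ)^4\le J^5$ for large $J$. The other hypotheses follow from \eqref{modulus} and \eqref{spike}, since $2^{J-i}\le2^{-\sqrt i}$ for $i\ge J^3$. This proves the claim.

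For large $J$, the cost $c+V_\xi+R_J$ is $\kappa$-lockable on $G_J$. For each $\xi'$, we apply proposition \ref{transport} to the regular twist cost $c+R_J$. Then we integrate in $\xi'$ and obtain
$$\liminf_{J\to\infty}\PP(c+V_\xi+R_J\text{ is locked})\ge e^{-\kappa}\liminf_{J\to\infty}\PP(G_J)\ge e^{-\kappa}\,\PP(B(\xi)\le B).$$
It remains to let $\kappa\to0$ and $B\to\infty$.
\end{proof}

The law of $V_\xi+R_J$ does not depend on $c$. This is what allows us to treat many costs at once. For $V\in C^2(M)$, consider the open set
$$O_V=\{(\om,U)\in H^1(M,\R)\times C^2(M)\ :\ c_\om+U+V\text{ is locked}\}.$$

\begin{lm}\label{fubini}
Let $\lambda$ be a Borel probability measure on $H^1(M,\R)\times C^2(M)$ for which $U$ is almost surely $C^{2,1}$. The function $V\mapsto\lambda(O_V)$ is lower semi-continuous on $C^2(M)$. For every $\delta>0$, there is a smooth $V$ with $\|V\|_{C^2}<\delta$ and $\lambda(O_V)>1-\delta$.
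\end{lm}

\begin{proof}
The semi-continuity follows from proposition \ref{open} and Fatou's lemma. Choose $\sigma$ so small that, for large $J$, we have $\|V_\xi+R_J\|_{C^2}<\delta$ with probability at least $1/2$. By theorem \ref{limit}, Fubini's theorem and dominated convergence, $\EE\,\lambda(O_{V_\xi+R_J})\to1$. So some value $V$ of $V_\xi+R_J$ verifies both inequalities. By semi-continuity, so does a nearby smooth function.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The set in the statement is open by proposition \ref{open}. Replace the given measure by an equivalent probability measure $\lambda$. For $n\ge1$, let $\mathcal U_n$ be the set of the $V\in C^2(M)$ such that
$$\lambda\{\om\ :\ c_\om+V\text{ is locked}\}>1-1/n .$$
Apply lemma \ref{fubini} to the product of $\lambda$ with the Dirac mass at a smooth potential $U$. It shows that $\mathcal U_n$ is open and that $U$ lies in its closure. Hence $\bigcap_n\mathcal U_n$ is a dense $G_\delta$, and it has the required property.
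\end{proof}

\begin{lm}\label{minimax}
Let $\mathcal K\subset H^1(M,\R)\times C^{2,1}(M)$ be compact for the $C^2$ topology, and let $\delta>0$. There are a $\delta'>0$ and a random potential $Z$, taking finitely many smooth values of $C^2$ norm less than $\delta$, such that for every $(\om,U)\in\mathcal K$,
$$\PP\big(c_\om+U+Z+V'\text{ is locked whenever }\|V'\|_{C^2}\le\delta'\big)>1-\delta .$$
\end{lm}

\begin{proof}
Let $\mathcal F$ be the set of the continuous $f:\mathcal K\to[0,1]$ whose support lies in some $O_V$, with $V$ smooth and $\|V\|_{C^2}<\delta$. Suppose that the convex hull of $\mathcal F$ does not meet the open convex set $\{f\in C^0(\mathcal K):f>1-\delta\}$. The Hahn--Banach theorem then gives a probability measure $\lambda$ on $\mathcal K$ with $\int f\,d\lambda\le1-\delta$ for all $f\in\mathcal F$. This contradicts lemma \ref{fubini}.

So there is a finite convex combination $\sum\pi_if_i>1-\delta$, with $f_i$ supported in $O_{V_i}$. Let $Z=V_i$ with probability $\pi_i$. The existence of $\delta'$ follows from proposition \ref{open} and from the compactness of the supports.
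\end{proof}

\begin{proof}[Proof of theorem \ref{random}]
We construct independent random potentials $Z_n$ by induction, starting with $\delta_1=\delta/4$. Let $\mathcal K_n$ be the set of the $(\om,U+U')$ where $|\om|\le n$, $\|U\|_{C^{2,1}}\le n$ and $U'$ is a value of $Z_1+\dots+Z_{n-1}$. It is compact for the $C^2$ topology. Lemma \ref{minimax}, applied to $\mathcal K_n$ and $\delta_n$, gives $Z_n$ and $\delta_n'$. We then set $\delta_{n+1}=\min(\delta_n,\delta'_n)/2$.

The series $V=\sum Z_n$ converges in $C^2(M)$, and its values form a compact subset of the open ball of radius $\delta$. Moreover $\|\sum_{k>n}Z_k\|_{C^2}\le\delta_n'$. Fix $\om$ and $U$, and take $n$ large. Conditioning on $Z_1,\dots,Z_{n-1}$, we see that $c_\om+U+V$ is locked with probability at least $1-\delta_n$. Since $\delta_n\to0$, the law of $V$ is the measure we are looking for.
\end{proof}

\section{Application: the devil's staircase}\label{s7}

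Following \cite{Mat,Za2}, the $\alpha$ function associated with a potential $V$ is the convex function $\alpha_V(\om)=\alpha(c_\om+V)$ on $H^1(M,\R)$. Its Legendre dual on $H_1(M,\R)$ is denoted by $\beta_V$.

\begin{co}
For a generic $V\in C^2(M)$, there are countably many disjoint open convex sets which cover $H^1(M,\R)$ up to a Lebesgue null set, and on each of which $\alpha_V$ is affine with a rational slope. In particular the Monge--Amp\`ere measure of $\beta_V$ is purely atomic, and its atoms are rational homology classes.
\end{co}

\begin{proof}
Assume that $c_\om+V$ is locked at a loop $z$ of length $q$. As seen in the proof of proposition \ref{open}, each step of $z$ has a distinguished lift, which gives $c_{\om'}$ for nearby pairs and nearby classes. These lifts define an integer homology class $h$. Near $z$, the total costs of a loop for $c_{\om'}+V$ and $c_\om+V$ differ by the constant $\langle\om'-\om,h\rangle$. So for $\om'$ close to $\om$, the cost $c_{\om'}+V$ is locked at the same loop $z$, and
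$$\alpha_V(\om')=\alpha_V(\om)+\langle\om'-\om,h/q\rangle .$$
Thus $\om$ lies in the interior of the convex set $\partial\beta_V(h/q)$. The interiors of the sets $\partial\beta_V(h')$, for rational $h'$, are disjoint, and by theorem \ref{main} their union has full measure. Since $\alpha_V$ is differentiable on this union, the sub-differentials of $\beta_V$ at all the irrational classes lie in its complement, which is a null set.
\end{proof}

\end{document}
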